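# For Graph Isomorphism, Minor-Free Torsos Are as Good as Small Modulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulian and Dawar [Algorithmica, 2016] introduced the elimination distance to a graph class $\mathcal H$ as a parameter for Graph Isomorphism. They proved fixed-parameter tractability (FPT) when $\mathcal H$ consists of the graphs of maximum degree at most $d$, and asked what happens for other classes on which isomorphism is tractable.

We show that for every hereditary, union-closed class $\mathcal H$ that can be recognized in polynomial time, Graph Isomorphism is FPT parameterized by elimination distance to $\mathcal H$ if and only if it is FPT parameterized by deletion distance to $\mathcal H$. The equivalence extends to $\mathcal H$-treewidth, and even to the Hadwiger number of the torso of a modulator to $\mathcal H$. The reduction is uniform and does not need a modulator as part of the input.

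When $\mathcal H$ is defined by finitely many connected forbidden induced subgraphs, it follows that isomorphism of colored graphs is FPT in these parameters exactly when it is polynomial on $\mathcal H$. For every hereditary $\mathcal H$ with polynomial recognition and colored isomorphism, we also obtain a polynomial-time test for graphs with a modulator whose torso excludes a fixed topological minor.

## 1 Introduction

Graph Isomorphism (GI) can be solved in quasipolynomial time [2]. Recent preprints lower the exponent (see, for example, [13]), but polynomial bounds are known only for restricted graph classes. This makes it natural to ask how far one can move away from such a class $\mathcal H$ without losing tractability.

A *modulator* of a graph $G$ to $\mathcal H$ is a set $M\subseteq V(G)$ with $G-M\in\mathcal H$. Its *torso* is obtained from $G[M]$ by turning the neighborhood of each component of $G-M$ into a clique. Minimizing over all modulators gives four parameters:

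- the *deletion distance* $\mathbf{mod}_{\mathcal H}(G)$, the minimum size of $M$;
- the *elimination distance* $\mathbf{ed}_{\mathcal H}(G)$ [4], the minimum treedepth of the torso;
- the *$\mathcal H$-treewidth* $\mathbf{tw}_{\mathcal H}(G)$ [8], the minimum treewidth of the torso;
- the *$\mathcal H$-Hadwiger number* $\mathbf{hw}_{\mathcal H}(G)$, the minimum order of a largest clique minor of the torso.

They satisfy $\mathbf{hw}_{\mathcal H}-1\le\mathbf{tw}_{\mathcal H}\le\mathbf{ed}_{\mathcal H}\le\mathbf{mod}_{\mathcal H}$. The $\mathcal H$-planar graphs of Fomin et al. [9], which have a modulator with a planar torso, satisfy $\mathbf{hw}_{\mathcal H}\le4$.

We study two questions. The first goes back to the paper that introduced elimination distance [4].

> **Question 1:** For which classes $\mathcal H$ with tractable isomorphism is GI FPT parameterized by $\mathbf{ed}_{\mathcal H}$?
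>
> **Question 2:** For those classes, how much can the requirement of bounded treedepth on the torso be relaxed?

**State of the art for Question 1.** Bouland et al. [3] proved that GI is FPT parameterized by treedepth, and Bulian and Dawar [4] extended this to elimination distance to bounded degree. Their proof relies on a canonical modulator. They point out that such a modulator need not exist for other classes: a subdivision of $K_5$ becomes planar after deleting any one vertex. Proper minor-closed classes were later covered by Lokshtanov et al. [16], who proved that GI is FPT parameterized by the size of an excluded minor. For deletion distance, Kratsch and Schweitzer [14] handled forests, as well as classes with finitely many forbidden induced subgraphs and polynomial colored isomorphism.

**State of the art for Question 2.** When $\mathcal H$ contains only the empty graph, the torso is the whole graph. Here GI is FPT parameterized by treewidth [15] and by Hadwiger number [16], and it is polynomial when a topological minor is excluded [12, 19].

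For vertex-deletion problems, Agrawal et al. [1] proved that $\mathbf{mod}_{\mathcal H}$, $\mathbf{ed}_{\mathcal H}$ and $\mathbf{tw}_{\mathcal H}$ are non-uniformly equivalent parameterizations when $\mathcal H$ is hereditary, union-closed and CMSO-definable. They also treat other problems of finite integer index. These results do not cover GI, because infinitely many isomorphism types can occur behind one small separator. We know of no earlier isomorphism test parameterized by $\mathbf{tw}_{\mathcal H}$ for general $\mathcal H$.

### 1.1 Answering Questions 1 and 2: FPT-Equivalence of Four Parameterizations

Call $\mathcal H$ *admissible* if it is nonempty, hereditary, closed under disjoint union, and recognizable in polynomial time. In Colored GI the vertices carry colors, which isomorphisms must preserve.

The parameter of a pair of graphs is the larger of their two values. An FPT algorithm is a single algorithm that is correct on all inputs and runs in time $f(k)n^{O(1)}$, where $f$ is non-decreasing. As in [16], we do not require $f$ to be computable. Constants may depend on $\mathcal H$.

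**Theorem 1.** *Let $\mathcal H$ be admissible. If one of the following problems is FPT, then all four are.*

1. *GI parameterized by $\mathbf{mod}_{\mathcal H}$.*
2. *GI parameterized by $\mathbf{ed}_{\mathcal H}$.*
3. *GI parameterized by $\mathbf{tw}_{\mathcal H}$.*
4. *GI parameterized by $\mathbf{hw}_{\mathcal H}$.*

*The same holds for Colored GI.*

For $\mathcal H$-treewidth the overhead is explicit, and the parameter grows by only one.

**Theorem 2.** *Let $\mathcal H$ be admissible, and suppose that Colored GI can be solved in time $f(\mathbf{mod}_{\mathcal H})\,n^{O(1)}$. Then it can be solved in time $2^{2^{O(k^2)}}f(k+1)\,n^{O(1)}$, where $k=\mathbf{tw}_{\mathcal H}$.*

### 1.2 Implications

**A classification for finitely many obstructions.** For such classes, Question 1 has an answer in terms of $\mathcal H$ alone.

**Theorem 3.** *Let $\mathcal H$ be defined by finitely many connected forbidden induced subgraphs. For each of the four parameters, Colored GI is FPT if and only if Colored GI is solvable in polynomial time on $\mathcal H$.*

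For graphs of degree at most $d$, this generalizes the isomorphism tests of both [4] and [16]; the latter is used as a subroutine. For cographs, it covers inputs that contain both large cliques and large induced grids. For classes with infinitely many obstructions, Theorem 1 reduces Question 1 to the corresponding question for deletion distance, which we do not resolve in general.

**Polynomial time for every tractable hereditary class.** If the exponent may depend on the parameter, no assumption on deletion distance is needed, and the torso can be more general.

**Theorem 4.** *Let $\mathcal H$ be a nonempty hereditary class for which recognition and Colored GI take polynomial time, and fix $h$. Then Colored GI is solvable in polynomial time on the graphs $G$ that have a set $M\subseteq V(G)$ such that every component of $G-M$ is in $\mathcal H$ and the torso of $M$ contains no subdivision of $K_{h+1}$.*

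### 1.3 Our Methods

We do not look for a canonical modulator. Instead, we compute a family of $2^hn^{O(1)}$ connected vertex sets with small neighborhoods, called *pieces*. The family does not depend on $\mathcal H$. Each piece is cut into smaller pieces in an isomorphism-invariant collection of ways, either at a small set or around a large unbreakable set.

An unbreakable set can interact with the unknown modulator in two ways. If it lies almost entirely in one component of $G-M$, we separate off an invariant induced subgraph of deletion distance at most $h$. Otherwise, replacing the smaller pieces by bounded gadgets yields a graph with an excluded minor.

Several ingredients come from earlier work. Our rules for growing and splitting a boundary are those of Lokshtanov et al. [15]. Chips were introduced by Cygan et al. [7] and adapted to isomorphism in [16], which also replaces processed parts by bounded representatives. The reduction in [16] assumes that the whole input excludes a topological minor, whereas our family of pieces exists in every graph. Finally, Lemma 13 is a version for vertex sets of a lemma of Agrawal et al. [1] on unbreakable graphs of bounded $\mathcal H$-treewidth.

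## 2 Preliminaries

### 2.1 Notation

Graphs are finite and simple. We identify components with their vertex sets, and connected sets are nonempty. We write $N(K)$ for the open neighborhood of a set $K$, and $N[K]=K\cup N(K)$. All constructions depend on an integer $h\ge1$, for which we set
$$t=2h,\qquad w=t+t^24^t,\qquad a=w+hw^2,\qquad y=a+ha^{2h+2}.$$
Note that $w\ge3h$ and $y=2^{O(h^2)}$.

### 2.2 Separators and Unbreakable Sets

A *separation* of a graph $F$ is a pair $(A,A')$ covering $V(F)$ with no edge between $A\setminus A'$ and $A'\setminus A$. Its *order* is $|A\cap A'|$. A set $X$ is *unbreakable* if no separation of order at most $h$ has both $|A\cap X|>h$ and $|A'\cap X|>h$.

For vertex sets $L,R$, an *$L$–$R$ separator* is a set that meets every $L$–$R$ path. It may intersect $L\cup R$. For vertices $u,v$, a *$u$–$v$ separator* must avoid $u$ and $v$. In both settings, submodularity gives a unique minimum separator for which the set reachable from $L$ (or $u$) is inclusion-minimal. We call it *leftmost*. It can be found by a maximum-flow computation.

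A $u$–$v$ separator is *important* if it is inclusion-minimal and no separator of the same or smaller size leaves a component of $u$ that strictly contains the one it leaves.

**Proposition 5** ([5, 18]). *There are at most $4^t$ important $u$–$v$ separators of size at most $t$. They can be listed in time $2^{O(t)}n^{O(1)}$.*

Two vertices are *separable* if they have a separator of size at most $h$. In particular, adjacent vertices are not separable. A set is *inseparable* if it contains no separable pair, and a *block* is a maximal inseparable set. An inseparable set lies within one side of every separation of order at most $h$, so it is unbreakable.

### 2.3 Minors

Suppose that graphs $J$ and $F$ both contain a set $T$ of roots. Then $J$ is a *rooted minor* of $F$ if it has a minor model in $F$ in which the branch set of each root contains that root.

**Proposition 6** ([20, 21]). *Rooted minor containment is FPT parameterized by $|V(J)|$, and Disjoint Paths is FPT parameterized by the number of paths. For each finite $T$, the graphs rooted at $T$ are well-quasi-ordered by rooted minors.*

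**Proposition 7** ([16, 12]). *GI on $K_m$-minor-free graphs can be solved in time $g(m)n^{O(1)}$, for some function $g$, by one algorithm that receives $m$. For each fixed $m$, GI is solvable in polynomial time on graphs with no subdivision of $K_m$.*

For $m\ge3$, Proposition 7 also applies to colored graphs. Number the colors $1,2,\dots$ and attach $i+1$ pendant vertices to every vertex of color $i$.

## 3 Structural Results

### 3.1 Blocks and Chips

The counting argument in the next proof is that of Fox et al. [10] for $c$-closed graphs.

**Lemma 8.** *A graph $F$ with $n\ge1$ vertices has at most $2^hn^2$ blocks. They can be listed in time $2^{O(h)}n^{O(1)}$.*

*Proof.* Let $\widehat F$ join two distinct vertices if they are not separable. The blocks are the maximal cliques of $\widehat F$. If a set of at most $h$ vertices separates $u$ from $v$, then it contains all their common neighbors in $\widehat F$. Thus nonadjacent vertices of $\widehat F$ have at most $h$ common neighbors.

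Insert the vertices of $\widehat F$ one at a time. When $v$ is inserted, every new maximal clique has the form $Q\cup\{v\}$. If $Q$ was maximal before, then $Q\cup\{v\}$ replaces it. Otherwise $Q$ extends by an earlier vertex $u$. This vertex is not adjacent to $v$, so $Q$ is one of at most $2^h$ subsets of their common neighborhood. Each insertion therefore increases the count by at most $2^h$ times the number of earlier vertices. Testing these candidates gives the algorithm. ∎

Let $X\subseteq V(F)$. An *$X$-chip* is an inclusion-maximal connected set $K\subseteq V(F)\setminus X$ with $|N(K)|\le t$. Let $B(F,X)$ consist of the vertices that lie in no chip, together with the neighborhoods of all chips. In particular, $X\subseteq B(F,X)$.

**Lemma 9.** *Let $B=B(F,X)$.*

1. *Every vertex lies in at most $4^t$ chips. All chips can be listed in time $2^{O(h)}n^{O(1)}$.*
2. *For a chip $K$, every vertex of $B\cap K$ lies in $N(K')$ for some chip $K'$ that meets $N(K)$. Consequently, $|B\cap N[K]|\le w$.*
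3. *Every component of $F-B$ meets a chip, is contained in every chip that it meets, and has at most $w$ neighbors.*

*Proof.* (1) Add a vertex $x$ adjacent to all of $X$, and let $v\in V(F)\setminus X$. For every $v$–$x$ separator $Z$, the component of $v$ avoids $X$ and has its neighborhood in $Z$. By maximality, $N(K)$ is therefore an important $v$–$x$ separator for every chip $K\ni v$. The chips containing $v$ are the maximal sets among the components obtained from Proposition 5.

(2) Let $v\in B\cap K$. Then $v\in N(K')$ for a chip $K'\ne K$, so $K'$ meets $N[K]$. Maximality gives $K'\not\subseteq K$. As $K'$ is connected, it meets $N(K)$. At most $t4^t$ chips meet $N(K)$, and hence $|B\cap N[K]|\le t+t^24^t$.

(3) Every vertex outside $B$ lies in a chip, and $N(K)\subseteq B$ for every chip $K$. A component of $F-B$ that meets $K$ thus lies in $K$, and its neighbors lie in $B\cap N[K]$. ∎

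### 3.2 A Small Invariant Family of Pieces

Fix a colored graph $G$ with $n\ge1$ vertices. A *piece* is a connected set $C$ with $|N(C)|\le a$. Let $F_C$ be obtained from $G[N[C]]$ by deleting all edges inside $N(C)$ and giving the vertices of $N(C)$ a special boundary color. A subset of $C$ has the same neighborhood, and induces the same graph, in $F_C$ as in $G$.

We assign to each piece $C$ a nonempty list of *options*. An option is a set $B$ with $N(C)\subseteq B\subseteq N[C]$, possibly accompanied by a set called its *anchor*. Write $S=N(C)$ and $F=F_C$. All notions in the following rules refer to $F$.

**Rule 1: $|S|\le w$ and $S$ is not inseparable.** There is one option. It consists of $S$ and the leftmost $u$–$v$ separators for all ordered separable pairs $u,v\in S$.

**Rule 2: $|S|\le w$ and $S$ is inseparable.** Consider every block $X\supseteq S$. If $|X|\le w$, then $X\cup\{v\}$ is an option for each $v\in C$. If $|X|>w$, then $B(F,X)$ is an option with anchor $X$.

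**Rule 3: $|S|>w$ and $S$ is not unbreakable.** There is one option. It consists of $S$ and the leftmost $L$–$R$ separators for all ordered pairs of $(h+1)$-element sets $L,R\subseteq S$ that have a separator of size at most $h$. The sets $L$ and $R$ may intersect, so at least one such pair exists.

**Rule 4: $|S|>w$ and $S$ is unbreakable.** There is one option, $B(F,S)$, with anchor $S$.

Three properties follow directly from the rules:

- An option without an anchor has at most $y$ vertices.
- An anchor contains $S$, has more than $w$ vertices, and is unbreakable.
- Every isomorphism $F_C\to F_{C'}$ maps the options of $C$, with their anchors, to those of $C'$.

The *children* of an option $B$ are the components of $F-B$.

**Lemma 10.** *Every child of an option of $C$ is a piece and a proper subset of $C$.*

*Proof.* Suppose first that the option has an anchor. Its children have at most $w$ neighbors by Lemma 9. Under Rule 4 they therefore differ from $C$. Under Rule 2 they differ from $C$ because the anchor meets $C$.

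An option without an anchor always meets $C$. For Rule 2 this is explicit. Under Rules 1 and 3, each chosen separator separates two vertices of $S$ that lie outside it. Any two vertices of $S$ are joined by a path through $C$, so the separator meets $C$.

Under Rules 1 and 2, an option without an anchor has at most $a$ vertices, so its children are pieces. For Rule 3, delete the chosen separators from $C$ one at a time. It suffices to prove the following claim.

*If $Z$ is a minimum $L$–$R$ separator, $D$ avoids $L\cup R$, and $D'$ is a component of $F[D\setminus Z]$, then $|N(D')|\le|N(D)|$.*

Choose a separation $(A,A')$ with $L\subseteq A$, $R\subseteq A'$ and $A\cap A'=Z$. By symmetry, assume that $D'\subseteq A\setminus A'$. The pair $(A\cup N[D],A'\setminus D)$ is also a separation with $L$ in the first side and $R$ in the second. Its separator is $(Z\setminus D)\cup(N(D)\setminus A)$. Since $Z$ is minimum, $|Z\cap D|\le|N(D)\setminus A|$. The claim now follows from
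$$N(D')\subseteq(N(D)\cap A)\cup(Z\cap D).\qquad∎$$

Let $\mathcal P$ be the smallest family that contains the components of $G$ and all children of all options of its members. Rule 2 branches, and it may be applied many times in succession. Nevertheless, it creates few distinct children.

**Lemma 11.** *We have $|\mathcal P|=O(2^hn^5)$. The family $\mathcal P$ and all options of its members can be computed in time $2^{O(h^2)}n^{O(1)}$.*

*Proof.* Let Rule 2 apply to $C$, and let $X\supseteq S$ be a block of $F=F_C$. Since $F$ is a subgraph of $G$, the set $X$ is inseparable in $G$. Extend it to a block $X^*$ of $G$.

We first show that $X^*\cap N[C]=X$. Suppose that a set $Z$ of at most $h$ vertices separates $u$ from $v$ in $F$. As $S$ is inseparable in $F$, at most one component of $F-Z$ meets $S$. Hence the component of one of $u,v$ lies in $C$. That component has the same neighborhood in $G$, so $Z$ also separates $u$ from $v$ in $G$. It follows that $X^*\cap N[C]$ is inseparable in $F$, and it equals $X$ by maximality.

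Since $S\subseteq X^*$, every connected set of $G$ that avoids $X^*$ either lies in $C$ or is disjoint from $N[C]$. Thus the $X$-chips of $F$ are exactly the $X^*$-chips of $G$ inside $C$, and
$$B(G,X^*)\cap N[C]=B(F,X).$$

Every child created by Rule 2 is therefore a component of $G-(X^*\cup\{v\})$ or of $G-B(G,X^*)$, for some block $X^*$ and vertex $v$ of $G$. This description does not involve $C$. By Lemma 8, there are $O(2^hn^4)$ such children in total. Call them, and the components of $G$, *fresh*.

Every other member of $\mathcal P$ descends from a fresh piece through Rules 1, 3 and 4 alone. These rules give a single option. The pieces obtained in this way from one fresh piece thus form a laminar family, which has at most $2n$ members. This proves the size bound.

The options of one piece are computed using Lemmas 8 and 9 and at most $a^{2h+2}$ flow computations. We process each distinct piece once. ∎

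### 3.3 Modulators Around an Anchor

In this subsection $\mathcal H$ is admissible. Fix a piece $C$ and an option $B$ with anchor $X$, and write $S=N(C)$ and $F=F_C$. Neighborhoods are taken in $F$.

Call an $X$-chip $K$ *bad* if $G[K]\notin\mathcal H$, and define
$$U=\bigcup_{K\text{ bad}}N[K],\qquad Y=S\cup(B\cap U),\qquad Q=C\setminus U.\tag{1}$$
These sets are determined by $(F,X)$ in an isomorphism-invariant way, and can be computed in time $2^{O(h)}n^{O(1)}$. By Lemma 9(3), $U\setminus B$ is a union of children whose neighborhoods lie in $Y$. Hence $Q$ is a union of components of $F-Y$, and every other component of $F-Y$ is a child.

For the next three lemmas, let $M$ be a modulator of $G$ whose torso contains no subdivision of $K_{h+1}$. It is used only in the analysis. Put $M_F=M\cap V(F)$, and call the components of $F-M_F$ *base components*.

The torso of $M_F$ in $F$ is a subgraph of the torso of $M$ in $G$. In particular, every base component $D$ has $|N(D)|\le h$. We say that $D$ *holds* $X$ if $|X\setminus D|\le h$. Applying unbreakability to the separation $(N[D],V(F)\setminus D)$ gives
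$$D\text{ holds }X\quad\text{or}\quad|X\cap N[D]|\le h.\tag{2}$$

**Lemma 12.** *If a base component holds $X$, then $|Y|\le y$ and $\mathbf{mod}_{\mathcal H}(G[Q])\le h$.*

*Proof.* Let $D$ hold $X$, and put $Z=N(D)\cup(X\setminus D)$. Then $|Z|\le t$. Call the components of $F-(D\cup Z)$ *outer sets*. Each outer set avoids $X$ and has its neighborhood in $Z$, so it is contained in a chip.

Let $K$ be a bad chip that avoids $Z$. Since $K\subseteq C$ and $G[D\cap C]\in\mathcal H$, we have $K\not\subseteq D$. As $K$ is connected and avoids $N(D)$, it lies in an outer set. By maximality it equals that set, so $N(K)\subseteq Z$.

Lemma 9(2) now shows that, for every bad chip $K$, whether or not it meets $Z$,
$$B\cap N[K]\ \subseteq\ Z\ \cup\bigcup_{K'\text{ a chip meeting }Z}(B\cap N[K']).$$
The right side is independent of $K$ and has at most $t+t4^tw\le w^2$ vertices. Therefore $|Y|\le a+w^2\le y$.

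For the second assertion, we show that $G[Q\setminus N(D)]\in\mathcal H$. First, $Q$ avoids $X\setminus N[D]$. This is clear if $X=S$. Otherwise $X$ is a block that meets $D$, and hence $X\subseteq N[D]$.

It follows that $Q\setminus N(D)$ is covered by $D\cap C$ and the outer sets, and there are no edges between these sets. An outer set that meets $Q$ is not contained in a bad chip. It therefore lies in a chip that induces a graph in $\mathcal H$. Heredity and closure under disjoint union complete the proof. ∎

**Lemma 13.** *If the torso of $M$ has treewidth less than $h$, then a base component holds $X$.*

*Proof.* Suppose not. Take a tree decomposition of the torso of $M_F$ with bags of size at most $h$. For each base component $D$, attach a leaf with bag $N[D]$ to a bag containing the clique $N(D)$. This gives a tree decomposition of $F$ in which each tree edge defines a separation of order at most $h$.

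Exactly one side of each such separation has more than $h$ vertices of $X$. Orient the edge towards that side, and let $\beta$ be the bag of a sink. By (2), the sink is not one of the added leaves, so $|\beta|\le h$. Moreover, every component of $F-\beta$ has at most $h$ vertices of $X$.

Starting with $A=\beta$, add these components to $A$ until $|A\cap X|>h$. At that point $|A\cap X|\le2h$. Since $|X|>3h$, the separation $(A,\beta\cup(V(F)\setminus A))$ contradicts unbreakability. ∎

**Lemma 14.** *Suppose that no base component holds $X$, and put $p=2h+w+1$.*

1. *If the torso of $M$ has no $K_{h+1}$ minor, then $F$ has no $K_p$ model in which every branch set meets $B$.*
2. *The graph $F$ has no subdivision of $K_p$ with all branch vertices in $B$.*

*Proof.* Let $D$ be a base component. By (2), $|D\cap X|\le h$. Every component $D'$ of $F[D\setminus X]$ has its neighborhood in $N(D)\cup(D\cap X)$, a set of size at most $t$. Hence $D'$ lies in a chip, and
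$$|D'\cap B|\le w.\tag{3}$$

(1) Suppose there is such a model. The branch sets that meet $M_F$, restricted to $M_F$, form a clique model in the torso. There are thus at most $h$ of them. The others are pairwise adjacent, so they lie in one base component $D$. At least $w+1$ of them avoid $X$, and these lie in one component of $F[D\setminus X]$. This contradicts (3).

(2) Suppose there is such a subdivision. Its branch vertices in $M_F$ are the branch vertices of a clique subdivision in the torso, so there are at most $h$ of them. Any two branch vertices are joined by $p-1>t$ internally disjoint paths. Consequently, those outside $M_F$ lie in one base component $D$, and those outside $M_F\cup X$ lie in one component of $F[D\setminus X]$. There are at least $w+1$ of the latter, again contradicting (3). ∎

## 4 Equivalences Among the Parameterizations

Let $G$ be the disjoint union of the two input graphs. The values of $\mathbf{tw}_{\mathcal H}$ and $\mathbf{hw}_{\mathcal H}$ on $G$ are at most their values on the input pair.

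For $C,C'\in\mathcal P$, let $\mathrm{Iso}(C,C')$ be the set of bijections $N(C)\to N(C')$ that extend to isomorphisms $F_C\to F_{C'}$. We compute these *tables* in order of increasing $|C|$. If $|C|\ne|C'|$, the table is empty. Two components of $G$ are isomorphic exactly when their table contains the empty map, so the tables decide the instance.

Fix $C,C'$ and a bijection $\varphi\colon N(C)\to N(C')$. Write $F=F_C$ and $F'=F_{C'}$. For every option of $C$ and every option of $C'$, both anchored or both unanchored, we run a test. The test is *valid* if

- it accepts only when $\varphi\in\mathrm{Iso}(C,C')$, and
- it accepts whenever an isomorphism extending $\varphi$ maps the first option, with its anchor if any, to the second.

Every piece has an option, and the options are invariant. Thus, if all tests are valid, $\varphi\in\mathrm{Iso}(C,C')$ if and only if some test accepts. By Lemma 10, the tables of all children are available when a test is run. By Lemma 11, there are $a!\,2^{O(h)}n^{O(1)}$ tests in total.

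We use three lemmas, proved in Sections 4.1–4.3. For an anchored option, $Y$ and $Q$ are given by (1). For an unanchored option $B$, put $Y=B$ and $Q=\emptyset$. Primed symbols refer to the option of $C'$.

**Lemma 15** (Split test). *There is a valid test that runs in time $|Y|!\,2^{2^{O(h)}}n^{O(1)}$ and makes at most $|Y|!$ calls to Colored GI. Each call compares colorings of $G[Q]$ and $G[Q']$. If $G$ is uncolored, each call uses at most $2^{|Y|}$ colors.*

The split test is efficient for unanchored options and, by Lemma 12, for anchors held by base components. The next lemma deals with the remaining anchors.

**Lemma 16** (Replacement). *There is a function $g$ with the following property. Given $\varphi$ and options $B,B'$ with anchors $X,X'$, we can compute in time $g(h)n^{O(1)}$ colored graphs $F^*,F'^*$ and an integer $3\le m\le g(h)$ such that:*

1. *$F^*\cong F'^*$ if and only if $\varphi$ extends to an isomorphism $F\to F'$ that maps $B$ to $B'$.*
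2. *Suppose that $M$ is a modulator of $G$ whose torso has no $K_{h+1}$ minor. If $F^*$ has a $K_m$ minor, then a base component of $F$ holds $X$. The same is true for $F'^*$ and $X'$.*

The last lemma removes the colors introduced by the split test.

**Lemma 17** (Removing colors). *Let $\mathcal H$ be admissible and not the class of all graphs. Given $h$ and two graphs with colors in $\{1,\dots,c\}$, we can, in time polynomial in $n$, $h$ and $c$, either abort or output an equivalent instance of GI. If both graphs have $\mathbf{mod}_{\mathcal H}\le h$, then we do not abort, and the output graphs have $\mathbf{mod}_{\mathcal H}=O(c^2(h+c))$.*

We now derive the two main theorems.

*Proof of Theorem 2.* Use the split test for all pairs of options, and answer its calls with the assumed algorithm. This is correct for every $h$.

For $h=k+1$, Lemma 13 shows that every anchor is held by a base component. By Lemma 12, every test then has $|Y|\le y$, and every call has parameter at most $k+1$. Since $y!=2^{2^{O(h^2)}}$, the running time is as claimed.

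The value $k$ need not be known. We interleave the runs for $h=1,\dots,n$ and return the first answer. ∎

*Proof of Theorem 1.* The inequalities between the parameters give $4\Rightarrow3\Rightarrow2\Rightarrow1$. We prove $1\Rightarrow4$, starting with Colored GI.

For unanchored options, use the split test. For anchored options, apply Lemma 16 and check $F^*$ and $F'^*$ for a $K_m$ minor using Proposition 6.

- If neither has such a minor, accept exactly when $F^*\cong F'^*$. This is decided by Proposition 7.
- If exactly one has such a minor, reject.
- If both have such a minor, run the split test.

By Lemmas 15 and 16(1), this test is valid for every $h$.

Now let $h=\max\{1,\mathbf{hw}_{\mathcal H}(G)\}$. In the third case, Lemma 16(2) shows that both anchors are held by base components. By Lemma 12, every split test has $|Y|\le y$ and makes only calls with $\mathbf{mod}_{\mathcal H}\le h$. This run therefore takes FPT time. As before, we interleave the runs for $h=1,\dots,n$.

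For uncolored GI, the theorem is trivial if $\mathcal H$ contains all graphs. Otherwise, pass each call of the split test through Lemma 17, and discard any run that aborts. All remaining runs are correct. The run for the above value of $h$ does not abort. Its calls use at most $2^y$ colors, so the resulting uncolored graphs have deletion distance bounded by a function of $h$. ∎

### 4.1 Proof of Lemma 15

We decide whether $\varphi$ extends to an isomorphism $F\to F'$ that maps $Y$ to $Y'$ and $Q$ to $Q'$. This test is valid, because these sets are defined invariantly from the options.

Reject if $|Y|\ne|Y'|$. Otherwise, enumerate the isomorphisms $\psi\colon F[Y]\to F'[Y']$ that extend $\varphi$. Accept if some $\psi$ passes both of the following checks.

1. The components of $F-Y$ outside $Q$ and those of $F'-Y'$ outside $Q'$ are children. Join such components $K$ and $K'$ if $\psi|_{N(K)}\in\mathrm{Iso}(K,K')$. Check that the resulting bipartite graph has a perfect matching.
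2. Color each $v\in Q$ by its original color together with $\psi(N(v)\cap Y)$. Color each $v'\in Q'$ by its original color together with $N(v')\cap Y'$. Check that these colorings of $G[Q]$ and $G[Q']$ are isomorphic.

The restriction of a desired isomorphism to $Y$ passes both checks. Conversely, suppose that $\psi$ passes them. The maps witnessing the checks agree with $\psi$ wherever their domains meet $Y$, and their domains are otherwise disjoint. Every edge of $F$ lies inside $Y$ or has an endpoint in exactly one component of $F-Y$, and the same holds in $F'$. Hence these maps and $\psi$ combine into the required isomorphism. ∎

### 4.2 Proof of Lemma 16

A *gadget* on a finite set $T$ is a graph $J$ in which $T$ is independent and $V(J)\setminus T$ is a connected set with neighborhood $T$. This connected set is the *interior*, and its vertices have colors from $\{1,\dots,|V(J)|\}$. Let $\Gamma(J)$ be the group of permutations of $T$ that extend to automorphisms of $J$ preserving these colors.

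**Choosing gadgets.** Partition the children of both options into classes, placing $K$ and $K'$ together when $\mathrm{Iso}(K,K')\ne\emptyset$. Choose a member $K_i$ of the $i$-th class, and put $\Gamma_i=\mathrm{Iso}(K_i,K_i)$.

Let $J_i$ be a gadget on $N(K_i)$ with the fewest vertices such that $\Gamma(J_i)=\Gamma_i$ and, ignoring colors, $J_i$ is a rooted minor of $F_{K_i}$. Such a gadget exists, since $F_{K_i}$ itself qualifies after its colors are renumbered.

The size of $J_i$ is bounded by a function of $h$. Indeed, fix $T$ and a permutation group $\Gamma$ on $T$. By Proposition 6, the rooted graphs underlying gadgets with group $\Gamma$ have finitely many minimal members, and each of them contains a minimal one as a rooted minor. Since $|N(K_i)|\le w$, only finitely many pairs $(T,\Gamma)$ occur up to renaming.

We find $J_i$ by enumerating gadgets in order of size. For each candidate, we compute its group by brute force and apply the rooted minor test. The algorithm does not need to know the size bound.

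**Constructing the graphs.** For every child $K$ in class $i$, choose $\sigma_K\in\mathrm{Iso}(K_i,K)$. Start with $F[B]$. For each child $K$ of $B$, attach a new copy of the gadget $J_i$ of its class by identifying each root $u$ with $\sigma_K(u)$. Call the result $F^*$, and construct $F'^*$ in the same way.

We use three disjoint sets of colors:

- Each $v\in N(C)$ gets a private color, shared only with $\varphi(v)$.
- The other vertices of $B$ and $B'$ keep their colors.
- An interior vertex of a copy of $J_i$ is colored by $i$ together with its gadget color.

Let $r$ be the largest number of vertices of a chosen gadget, or $0$ if there are no children. Set $m=r+2h+w+1$.

**Property 1.** For children $K,K'$ in class $i$, we have
$$\mathrm{Iso}(K,K')=\sigma_{K'}\Gamma_i\sigma_K^{-1}.$$
Since $\Gamma(J_i)=\Gamma_i$, these are exactly the bijections $N(K)\to N(K')$ that extend to isomorphisms between the two attached gadgets. For children in different classes, neither kind of extension exists.

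Every isomorphism $F^*\to F'^*$ extends $\varphi$ and maps $B$ to $B'$. The components of $F^*-B$ are precisely the gadget interiors, and likewise for $F'^*-B'$. Both statements in Property 1 are therefore equivalent to the following one: there are an isomorphism $\psi\colon F[B]\to F'[B']$ extending $\varphi$ and a bijection $K\mapsto K'$ between the children such that $\psi|_{N(K)}\in\mathrm{Iso}(K,K')$ for all $K$.

**Property 2.** Combining the rooted models of the gadgets gives a model of $F^*$ in $F$ in which the branch set of each $b\in B$ contains $b$.

Consider a $K_m$ model in $F^*$. Its branch sets that avoid $B$ are pairwise adjacent, so they lie in one gadget interior. There are at most $r$ of them. The remaining branch sets yield a $K_{2h+w+1}$ model in $F$ in which every branch set meets $B$. By Lemma 14(1), a base component holds $X$. ∎

### 4.3 Proof of Lemma 17

Since $\mathcal H$ is closed under disjoint union, we can fix a connected graph $O\notin\mathcal H$. Put $\ell=h+c+1$. From a colored graph $R$, construct an uncolored graph $R^+$ as follows. For each color $i$, add $i\ell$ disjoint copies of $O$. Then add a vertex $z_i$ adjacent to all vertices of these copies and to all vertices of $R$ with color $i$.

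Let $\nu(v)$ be the number of components of $R^+-v$ that are not in $\mathcal H$. We abort unless, for both input graphs,
$$i\ell\le\nu(z_i)<(i+1)\ell\quad\text{for all }i,\qquad\text{and}\qquad\nu(v)<\ell\quad\text{for all other }v.\tag{4}$$

Suppose that $\mathbf{mod}_{\mathcal H}(R)\le h$. At most $c$ components of $R^+-v$ contain some $z_j$. At most $h$ components inside $R$ are not in $\mathcal H$, since each must meet a minimum modulator of $R$. Further components occur only if $v=z_i$, in which case they are its $i\ell$ copies of $O$. Hence (4) holds. Deleting the added vertices and a minimum modulator of $R$ gives the bound on $\mathbf{mod}_{\mathcal H}(R^+)$.

It remains to prove equivalence whenever (4) holds. A color-preserving isomorphism $R_1\to R_2$ clearly extends to $R_1^+\to R_2^+$. Conversely, by (4), every isomorphism $R_1^+\to R_2^+$ maps each $z_i$ to its counterpart. Delete these vertices, and color the former neighbors of $z_i$ with $i$. We find that $R_1$ and $R_2$ become isomorphic after adding the same colored components to both. Cancelling these from the multisets of component types gives $R_1\cong R_2$. ∎

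## 5 Applications

### 5.1 Finitely Many Forbidden Induced Subgraphs

We use the following standard procedure. Suppose that Colored GI is polynomial on $\mathcal H$, and that we are given modulators $M_1,M_2$ of $G_1,G_2$ and a bijection $\psi\colon M_1\to M_2$. To decide whether $\psi$ extends to an isomorphism, first check it on the modulators. Then extend the color of every other vertex by its neighborhood in the modulator, identifying $M_1$ with $M_2$ through $\psi$, and run the algorithm for $\mathcal H$.

*Proof of Theorem 3.* Necessity is immediate, because graphs in $\mathcal H$ have parameter $0$.

For sufficiency, note that $\mathcal H$ is admissible. By Theorem 1 it is enough to treat $k=\mathbf{mod}_{\mathcal H}$, for which we recall the argument of [14]. If the forbidden subgraphs have at most $d$ vertices, branching on their copies lists all minimum modulators in time $d^kn^{O(1)}$. Fix one minimum modulator of $G_1$. Apply the procedure above to every minimum modulator of $G_2$ and every bijection between the two. ∎

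Theorem 3 applies to graphs of degree at most $d$ by Luks's algorithm [17] (see [4] for the colored version). It applies to cographs by comparing cotrees with colored leaves [6].

It also has consequences for classes with infinitely many obstructions. Let $\mathcal H$ be the cographs, and let $\mathcal H'$ consist of the graphs in which every component is planar or a cograph. Given a modulator to $\mathcal H'$ of size $k$, add to it all planar components that it leaves. The result is a modulator to $\mathcal H$ whose torso has Hadwiger number at most $k+4$. Thus Colored GI is FPT parameterized by $\mathbf{mod}_{\mathcal H'}$ and, by Theorem 1, also by $\mathbf{hw}_{\mathcal H'}$.

### 5.2 Torsos Excluding a Topological Minor

*Proof of Theorem 4.* We may assume that $h\ge1$. Replace $\mathcal H$ by its closure under disjoint union. The new class is admissible, and Colored GI on it remains polynomial. Trying all modulators of size at most $h$ in the procedure of Section 5.1 solves instances with $\mathbf{mod}_{\mathcal H}\le h$ in polynomial time.

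We change the choice of gadgets in Section 4.2. The *profile* of a gadget on $T$ is the set of simple graphs on $T$ whose edges can be realized by internally disjoint paths through its interior. Let $J_i$ be a smallest gadget with group $\Gamma_i$ and the same profile as $F_{K_i}$.

There are finitely many groups and profiles on at most $w$ roots, so $|V(J_i)|$ is bounded in terms of $h$. Profiles can be computed in polynomial time by Proposition 6, after duplicating roots that are ends of several paths. We can therefore find $J_i$ by enumeration. Define $F^*$, $F'^*$, $r$ and $m$ as before. Property 1 of Lemma 16 still holds, since its proof uses only the groups of the gadgets.

Suppose that $F^*$ contains a subdivision of $K_m$. Interior gadget vertices have degree less than $r\le m-1$, so all branch vertices lie in $B$. The subdivision passes through each gadget along internally disjoint paths between roots. No two of these paths have the same ends, because every cycle of the subdivision contains at least three branch vertices.

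By equality of profiles, these paths can be replaced by paths through the corresponding children. Thus $F$ contains a subdivision of $K_m$ with all branch vertices in $B$. By Lemma 14(2), a base component holds $X$.

Now use the three-case test from the proof of Theorem 1, with subdivisions of $K_m$ in place of minors. For fixed $m$, such subdivisions can be detected in polynomial time [11]. If neither reduced graph contains one, we use the second part of Proposition 7. If both do, Lemma 12 shows that the split test takes polynomial time. ∎

## 6 Conclusion

For admissible classes, an FPT isomorphism test parameterized by the size of a modulator extends to modulators whose torsos exclude a minor. In particular, elimination distance and $\mathcal H$-treewidth create no obstacle to fixed-parameter tractability beyond those already present for deletion distance.

Two questions remain open.

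- Is GI FPT parameterized by $\mathbf{mod}_{\mathcal H}$ for every admissible class on which Colored GI is polynomial? By Theorem 1, a positive answer would carry over to all four parameters.
- Can the overhead in Theorem 2 be reduced to $2^{k^{O(1)}}$?

## References

[1] A. Agrawal, L. Kanesh, D. Lokshtanov, F. Panolan, M. S. Ramanujan, S. Saurabh, and M. Zehavi. Deleting, eliminating and decomposing to hereditary classes are all FPT-equivalent. *SODA*, 2022.

[2] L. Babai. Graph isomorphism in quasipolynomial time. *STOC*, 2016.

[3] A. Bouland, A. Dawar, and E. Kopczyński. On tractable parameterizations of graph isomorphism. *IPEC*, 2012.

[4] J. Bulian and A. Dawar. Graph isomorphism parameterized by elimination distance to bounded degree. *Algorithmica* 75, 2016.

[5] J. Chen, Y. Liu, and S. Lu. An improved parameterized algorithm for the minimum node multiway cut problem. *Algorithmica* 55, 2009.

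[6] D. G. Corneil, H. Lerchs, and L. Stewart Burlingham. Complement reducible graphs. *Discrete Appl. Math.* 3, 1981.

[7] M. Cygan, D. Lokshtanov, Ma. Pilipczuk, Mi. Pilipczuk, and S. Saurabh. Minimum bisection is fixed-parameter tractable. *SIAM J. Comput.* 48, 2019.

[8] E. Eiben, R. Ganian, T. Hamm, and O. Kwon. Measuring what matters: A hybrid approach to dynamic programming with treewidth. *J. Comput. Syst. Sci.* 121, 2021.

[9] F. V. Fomin, P. A. Golovach, L. Morelle, and D. M. Thilikos. $\mathcal H$-planarity and parametric extensions: when modulators act globally. arXiv:2507.08541, 2025.

[10] J. Fox, T. Roughgarden, C. Seshadhri, F. Wei, and N. Wein. Finding cliques in social networks: A new distribution-free model. *SIAM J. Comput.* 49, 2020.

[11] M. Grohe, K. Kawarabayashi, D. Marx, and P. Wollan. Finding topological subgraphs is fixed-parameter tractable. *STOC*, 2011.

[12] M. Grohe and D. Marx. Structure theorem and isomorphism test for graphs with excluded topological subgraphs. *SIAM J. Comput.* 44, 2015.

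[13] M. Hajiaghayi and M. JafariRaviz. Deterministic $n^{O(\log n)}$ graph isomorphism algorithm via inherited decompositions. arXiv:2611.01399, 2026.

[14] S. Kratsch and P. Schweitzer. Isomorphism for graphs of bounded feedback vertex set number. *SWAT*, 2010.

[15] D. Lokshtanov, Ma. Pilipczuk, Mi. Pilipczuk, and S. Saurabh. Fixed-parameter tractable canonization and isomorphism test for graphs of bounded treewidth. *SIAM J. Comput.* 46, 2017.

[16] D. Lokshtanov, Ma. Pilipczuk, Mi. Pilipczuk, and S. Saurabh. Fixed-parameter tractability of Graph Isomorphism in graphs with an excluded minor. *STOC*, 2022. arXiv:2210.14638.

[17] E. M. Luks. Isomorphism of graphs of bounded valence can be tested in polynomial time. *J. Comput. Syst. Sci.* 25, 1982.

[18] D. Marx. Parameterized graph separation problems. *Theor. Comput. Sci.* 351, 2006.

[19] D. Neuen. Isomorphism testing for graphs excluding small topological subgraphs. arXiv:2011.14730, 2020.

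[20] N. Robertson and P. D. Seymour. Graph minors XIII. The disjoint paths problem. *J. Comb. Theory Ser. B* 63, 1995.

[21] N. Robertson and P. D. Seymour. Graph minors XXIII. Nash-Williams' immersion conjecture. *J. Comb. Theory Ser. B* 100, 2010.
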